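\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\crs}{cr}
\newcommand{\K}{\mathcal K}

\title{A short computation of the average crosscap number of a 2-bridge knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Kindred, Lowrance, Shanahan, and Van Cott showed that the average unoriented genus and the average crosscap number of the 2-bridge knots with $c$ crossings are both $\frac c3+\frac19+o(1)$. We give a short proof that yields exact error terms for every $c\geq 3$. The unoriented genus is one more than the largest number of disjoint pairs $LR$ or $RL$ in the Stern--Brocot word of the knot, and a single pairing of words evaluates all the sums of this statistic that are needed.
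\end{abstract}

\maketitle

\section{Introduction}

Every knot $K\subset S^3$ bounds compact connected embedded surfaces, called its \emph{spanning surfaces}. The least first Betti number of an orientable one is $2g(K)$, where $g(K)$ is the genus. Clark \cite{Clark} studied what happens when orientability is not required.

\begin{definition}
The \emph{crosscap number} $\gamma(K)$ of a nontrivial knot $K$ is the least first Betti number of a nonorientable spanning surface. The \emph{unoriented genus} is $\Gamma(K)=\min\{2g(K),\gamma(K)\}$.
\end{definition}

Attaching a small half-twisted band makes a spanning surface nonorientable, so $\gamma(K)-\Gamma(K)$ is $0$ or $1$.

For 2-bridge knots, these invariants are governed by continued fractions. Hatcher and Thurston \cite{HatTh} classified the essential surfaces, and Bessho deduced that $\gamma$ is the least length of a continued fraction with an odd entry. Hirasawa and Teragaito \cite{HirTe} published a proof of Bessho's theorem and studied shortest continued fractions through the \emph{depth} of a vertex of the Farey graph. Hoste, Shanahan, and Van Cott \cite{HSV} computed the depth by a three-state recursion along the even continued fraction. We read it instead from the Stern--Brocot word, a word in the letters $L$ and $R$ that is recalled in Section~\ref{S:background}. A \emph{turn} in a word $w$ is a pair of adjacent unequal letters, and $m(w)$ denotes the largest number of pairwise disjoint turns in $w$.

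\begin{theorem}\label{T:word}
If the 2-bridge knot $K$ has Stern--Brocot word $w$, then $\Gamma(K)=1+m(w)$.
\end{theorem}

The arithmetic behind this formula is a form of the classical fact that nearest-integer continued fractions are shortest; see \cite{BHS} for the Farey graph view of shortest continued fractions. The advantage of this form is that it is easy to sum.

Let $\K_c$ denote the set of isotopy classes of 2-bridge knots with crossing number $c$, so that a chiral knot and its mirror image both count. Ernst and Sumners \cite{ES} found $|\K_c|$, and the average genus of 2-bridge knots was found by Suzuki and Tran \cite{ST} and by Cohen and Lowrance \cite{CL}. Write $\overline\Gamma(c)$ and $\overline\gamma(c)$ for the averages of $\Gamma$ and $\gamma$ over $\K_c$. Our goal is a short proof of the following result of Cohen, Kindred, Lowrance, Shanahan, and Van Cott \cite[Theorem 1.4]{CKLSV}, together with its exact error terms.

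\begin{theorem}\label{T:main}
For $c\geq 3$,
\[
\overline\Gamma(c)=\frac c3+\frac19+\varepsilon_1(c)
\qquad\text{and}\qquad
\overline\gamma(c)=\overline\Gamma(c)+\varepsilon_2(c),
\]
where $\varepsilon_1(c)$ and $\varepsilon_2(c)$ are given by Theorems~\ref{T:e1} and~\ref{T:e2}. Both tend to $0$ as $c\to\infty$.
\end{theorem}

For even $c$ our error terms are those of \cite{CKLSV}. For odd $c$ they correct two slips in the arXiv version of that paper, neither of which affects the limits; see Remarks~\ref{R:e1} and~\ref{R:e2}.

The proof in \cite{CKLSV} writes $\Gamma$ as a difference of two statistics of a continued fraction and follows each of them, case by case, through four bijections. It then repeats the analysis with four more bijections for palindromes. Here there is one statistic and one pairing of words (Proposition~\ref{P:sums}), and the palindromes need no recursion of their own (Proposition~\ref{P:pal}). Apart from classical facts about 2-bridge knots, the only topological input is Bessho's theorem, which takes the place of the results of Adams and Kindred \cite{AK} used in \cite{CKLSV}. No result of \cite{CKLSV} is assumed. We do not address its separate results on links and general alternating diagrams.

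Section~\ref{S:background} collects the facts that we quote. Section~\ref{S:one} determines $\Gamma$ and $\gamma$ for a single knot. Sections~\ref{S:genus} and~\ref{S:crosscap} compute $\varepsilon_1$ and $\varepsilon_2$.

\section{Background}\label{S:background}

\subsection{Continued fractions for 2-bridge knots}

An \emph{expansion} of \emph{length} $k$ of a rational number $x$ is an expression
\[
x=b_0+[b_1,\dots,b_k]_-,\qquad\text{where}\quad
[b_1,\dots,b_k]_-=\frac1{b_1-[b_2,\dots,b_k]_-},\quad [\ ]_-=0.
\]
Here $b_0\in\mathbb Z$, and the \emph{entries} $b_1,\dots,b_k$ are nonzero integers. The expansion is \emph{even} if all its entries are even, and \emph{odd} otherwise. Let $\crs(x)$ be the sum of the partial quotients in the regular continued fraction of $x-\lfloor x\rfloor$, so that $\crs(x)=0$ for $x\in\mathbb Z$.

The 2-bridge knots are the knots $K(p/q)$, where $p/q$ is reduced and $q>1$ is odd. We use the following classical facts; see \cite[Chapter 12]{BZ} and \cite{ES,HirTe}.
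\begin{enumerate}
\item[(F1)] $K(p/q)=K(p'/q')$ if and only if $q'=q$ and $p'\equiv p^{\pm1}\pmod q$ (Schubert).
\item[(F2)] The crossing number of $K(x)$ is $\crs(x)$, because reduced alternating diagrams are minimal (Kauffman, Murasugi, Thistlethwaite).
\item[(F3)] Reversing the entries of an expansion of $p/q$ gives an expansion of some $p'/q$ with $pp'\equiv1\pmod q$.
\item[(F4)] A fraction with odd denominator has exactly one even expansion. The value of an even expansion has odd denominator if and only if the length is even.
\end{enumerate}

\subsection{Spanning surfaces}

An expansion of $x$ describes a spanning surface for $K(x)$ made of twisted bands plumbed in a row, one band for each entry. These surfaces realize both $g$ and $\gamma$. Part (a) below is classical, and part (b) is Bessho's theorem; see \cite[Section 2 and Theorem 2.1(1)]{HirTe}.

\begin{theorem}\label{T:Bessho}
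Let $K=K(x)$ be a 2-bridge knot.
\begin{enumerate}
\item[(a)] The even expansion of $x$ has length $2g(K)$.
\item[(b)] The least length of an odd expansion of a fraction representing $K$ is $\gamma(K)$.
\end{enumerate}
\end{theorem}

By (F1) and (F3), it is enough in (b) to use the single fraction $x$. Hence $\Gamma(K(x))$ is the least length of an expansion of $x$.

\subsection{The Farey graph and Stern--Brocot words}

The Farey graph has vertex set $\mathbb Q\cup\{\infty=1/0\}$, with $p/q$ adjacent to $p'/q'$ when $|pq'-p'q|=1$. Taking successive truncations identifies the length $k$ expansions of $x$ with the non-backtracking paths
\[
\infty,\quad b_0,\quad b_0+[b_1]_-,\quad\dots,\quad x
\]
of $k+1$ edges \cite[Section 4]{HirTe}. So $\Gamma(K(x))$ equals the \emph{depth} of $x$, defined as $\operatorname{dist}(\infty,x)-1$.

Edges of the Farey graph do not cross. Thus, if $y<x<y'$ and $y,y'$ are adjacent, every path from $\infty$ to $x$ passes through $y$ or $y'$. The mediant $(p+p')/(q+q')$ of adjacent fractions $p/q$ and $p'/q'$ lies between them and is adjacent to both. This gives the rule used in \cite{HirTe}:
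\begin{equation}\label{E:depth}
\text{the mediant of adjacent fractions of depths $i$ and $j$ has depth $1+\min\{i,j\}$.}
\end{equation}

To each word $w$ in $L$ and $R$ we assign an interval $I(w)$ with adjacent ends, and we let $x(w)$ be the mediant of those ends. The interval of the empty word has ends $0/1$ and $1/1$. The point $x(w)$ cuts $I(w)$ into a left part $I(wL)$ and a right part $I(wR)$. This is the Stern--Brocot construction \cite[Sections 4.5 and 6.7]{GKP}. Every rational number in $(0,1)$ equals $x(w)$ for exactly one word $w$, and
\begin{equation}\label{E:length}
\crs(x(w))=|w|+2,
\end{equation}
where $|w|$ is the length of $w$. Exchanging $L$ and $R$ replaces $x(w)$ by $1-x(w)$, so $\crs(-x)=\crs(x)$ for all $x$.

Let $q(w)$ be the denominator of $x(w)$. We call $w$ a \emph{knot word} if $q(w)$ is odd and a \emph{link word} otherwise. In the first case $w$ is a \emph{Stern--Brocot word} of the knot $K(x(w))$. The reverse of $w$ is written $w^*$.

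\begin{lemma}\label{L:words}
The map $w\mapsto K(x(w))$ identifies $\K_c$ with the set of knot words of length $c-2$, taken up to reversal.
\end{lemma}

\begin{proof}
Let $M_w=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be the product obtained from $w$ by substituting $L=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $R=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The ends of $I(w)$ have numerators $(0,1)M_w$ and denominators $(1,1)M_w$. So $x(w)=(C+D)/q$, where $q=A+B+C+D$. Exchanging the diagonal entries of $2\times2$ matrices reverses products and fixes $L$ and $R$, so
\begin{equation}\label{E:reverse}
M_{w^*}=\begin{pmatrix}D&B\\C&A\end{pmatrix}.
\end{equation}
Hence $x(w^*)=(C+A)/q$. Since $AD-BC=1$, we have $(C+D)(C+A)=Cq+1$. The lemma now follows from (F1), (F2), and \eqref{E:length}.
\end{proof}

\section{The unoriented genus and crosscap number of a 2-bridge knot}\label{S:one}

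Clearly $m(w^*)=m(w)$, and $m$ vanishes on the \emph{constant} words $L^k$ and $R^k$, $k\geq0$. For $k\geq1$ we have
\begin{equation}\label{E:strip}
m(wLR^k)=m(wRL^k)=m(w)+1.
\end{equation}
Indeed, the suffix supplies one turn disjoint from $w$, and all turns not contained in $w$ share the first letter of the suffix.

\begin{proof}[Proof of Theorem~\ref{T:word}]
We show by induction on $|w|$ that if both ends of $I(u)$ have depth $j$, then $x(uw)$ has depth $j+1+m(w)$. The theorem is the case where $u$ is empty and $j=0$.

By \eqref{E:depth}, the ends of $I(uL^k)$ have depths $(j,j+1)$ for every $k\geq1$. So $x(uL^k)$ has depth $j+1$ for every $k\geq0$, and both ends of $I(uL^kR)$ have depth $j+1$ for every $k\geq1$. The same holds with the letters exchanged. This settles the case of constant $w$. Any other $w$ is $L^kRw'$ or $R^kLw'$ with $k\geq1$, and $m(w)=m(w')+1$ by \eqref{E:strip} read backwards. The inductive hypothesis for $w'$ finishes the proof.
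\end{proof}

\begin{example}
The link words of length $3$ are $LRL$ and $RLR$. Up to reversal, the knot words are $LLL$, $RRR$, $LLR$, and $RRL$. Their knots have unoriented genera $1,1,2,2$, so $\overline\Gamma(5)=3/2$.
\end{example}

The next criterion is due to Hirasawa and Teragaito \cite[Corollary 2.7]{HirTe}; see also \cite[Proposition 1]{HSV} and \cite[Theorem 3.7]{CKLSV}. We include a direct proof, whose first paragraph is their rectangle move.

\begin{prop}\label{P:criterion}
Let $K=K(x)$, and let $x=e_0+[e_1,\dots,e_k]_-$ be the even expansion. Then $\gamma(K)=\Gamma(K)+1$ if and only if $|e_i|\geq4$ for all $i\geq1$.
\end{prop}

\begin{proof}
Suppose some entry is $e_i=2\sigma$ with $\sigma=\pm1$. The identity $[2\sigma,y]_-=\sigma+[-2\sigma,y-\sigma]_-$ holds for all $y\in\mathbb Q\cup\{\infty\}$. It lets us replace $e_i$ by $-e_i$ if we subtract $\sigma$ from each neighboring entry (and add $\sigma$ to $e_0$ when $i=1$). There is a neighboring entry because $k$ is even. We obtain an odd expansion of length $k=2g(K)$, so $\gamma(K)\leq2g(K)$ and $\gamma(K)=\Gamma(K)$.

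For the converse, it suffices by Theorem~\ref{T:Bessho} to show that an expansion with all $|e_i|\geq4$ is the only shortest expansion of its value $x$. We use induction on $k$, now of either parity, the case $k=0$ being trivial. After translating and reflecting, we may assume $e_0=0$ and $x>0$. Every tail $[e_i,\dots,e_k]_-$ has absolute value less than $1/3$, by downward induction on $i$, so $0<x<1/3$. A shortest path from $\infty$ to $x$ therefore passes through $0$ or $1/3$. The only shortest path from $\infty$ to $1/3$ is $\infty,0,1/3$, because no other integer is adjacent to $1/3$. In either case, then, the path begins $\infty,0$. The graph automorphism $t\mapsto-1/t$ carries the part from $0$ to $x$ to a shortest path from $\infty$ to $-1/x=-e_1+[e_2,\dots,e_k]_-$, and the inductive hypothesis applies.
\end{proof}

\section{Computing the average unoriented genus}\label{S:genus}

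\subsection{Overview}

Let $\delta_i(n)$ be $1$ if $n\equiv i\pmod3$ and $0$ otherwise.

\begin{theorem}\label{T:e1}
Let $c\geq3$, and put $d=(c-1)/2$ when $c$ is odd. Then $\overline\Gamma(c)=\frac c3+\frac19+\varepsilon_1(c)$, where
\[
\varepsilon_1(c)=
\begin{cases}
\dfrac{c-2+3\delta_1(c)}{3(2^{c-2}-1)}&\text{if $c$ is even,}\\[14pt]
-\dfrac{2^{d+1}+4+18\delta_2(d)}{9(2^{c-2}+2^d)}&\text{if }c\equiv1\pmod4,\\[14pt]
-\dfrac{2^{d+1}+6c+2-18\delta_1(d)-36\delta_2(d)}{9(2^{c-2}+2^d+2)}&\text{if }c\equiv3\pmod4.
\end{cases}
\]
In particular, $\varepsilon_1(c)=O(2^{-c/2})$.
\end{theorem}

By Lemma~\ref{L:words}, if we list all knot words of length $c-2$ and then list the palindromic ones again, each knot in $\K_c$ appears exactly twice. This familiar device is also used in \cite{CL,CKLSV}. We sum $1+m$ over both lists by means of one parity observation.

\begin{lemma}\label{L:three}
For every word $w$ and every $k\geq0$, exactly one of $w$, $wLR^k$, $wRL^k$ is a link word.
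\end{lemma}

\begin{proof}
Let the ends of $I(w)$ have denominators $(r,s)$, which are coprime. The three words have denominators $q=r+s$, $r+(k+1)q$, and $s+(k+1)q$. If $q$ is even, then $r$ and $s$ are odd, and so are the last two denominators. If $q$ is odd, then the last two differ by the odd number $r-s$.
\end{proof}

Let $N_n$ be the number of knot words of length $n$. The case $k=0$ shows that there are $N_{n-1}$ link words of length $n$. Thus $N_n=2^n-N_{n-1}$ and $N_0=0$, which gives
\begin{equation}\label{E:N}
3N_n=2^{n+1}-2(-1)^n.
\end{equation}

\subsection{The sum over all knot words}

Let $\lambda(w)$ be $1$ for link words and $0$ for knot words. With $X$ denoting a single letter, define
\[
S_n=\sum_{|w|=n}m(w),\qquad
E_n=\sum_{|w|=n}\lambda(w)m(w),\qquad
E_n'=\sum_{|uX|=n}\lambda(u)m(uX).
\]
The third sum will be used for palindromes.

\begin{prop}\label{P:sums}
For all $n\geq0$ we have $E_n'=E_n$, and
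\[
9S_n=(3n-2)2^n+2(-1)^n,\qquad 3E_n=S_n-2(-1)^n\delta_2(n).
\]
\end{prop}

\begin{proof}
Constant words contribute nothing, so all three sums vanish for $n\leq1$, as claimed. Let $n\geq2$. The nonconstant words of length $n$ fall into pairs $\{wLR^k,wRL^k\}$ with $k\geq1$, one pair for each word $w$ of length at most $n-2$. By \eqref{E:strip}, the value of $m$ on both members is $m(w)+1$. By Lemma~\ref{L:three}, the pair contains $1-\lambda(w)$ link words. By the same lemma with $k-1$ in place of $k$, this remains true after the last letter of each member is deleted. Therefore
\[
S_n=2\sum_{|w|\leq n-2}\bigl(m(w)+1\bigr),\qquad
E_n=E_n'=\sum_{|w|\leq n-2}\bigl(1-\lambda(w)\bigr)\bigl(m(w)+1\bigr).
\]
Taking differences gives
\[
S_n-S_{n-1}=2S_{n-2}+2^{n-1},\qquad
E_n-E_{n-1}=S_{n-2}-E_{n-2}+N_{n-2}.
\]
The stated formula for $S_n$ satisfies the first recursion. By both recursions and \eqref{E:N}, the difference $\Delta_n=S_n-3E_n$ satisfies
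\[
\Delta_n-\Delta_{n-1}+\Delta_{n-2}=2(-1)^n,\qquad \Delta_0=\Delta_1=0.
\]
So does $2(-1)^n\delta_2(n)$, because exactly one of three consecutive integers is $2$ modulo $3$.
\end{proof}

The sum of $1+m$ over the knot words of length $n$ is $T_n=N_n+S_n-E_n$. Hence
\begin{equation}\label{E:T}
27T_n=(3n+7)2^{n+1}-(-1)^n\bigl(14-18\delta_2(n)\bigr).
\end{equation}

\subsection{The contribution of palindromes}

\begin{prop}\label{P:pal}
No palindrome of even length is a knot word. For $d\geq1$ there are $N_d$ palindromic knot words of length $2d-1$, and the sum of $1+m$ over them is
\[
P_d=N_d+S_{d-1}+E_{d-1}+2E_d.
\]
\end{prop}

\begin{proof}
For a word $u$, write $(1,1)M_u=(r,s)$. By \eqref{E:reverse}, $M_{u^*}\binom11=\binom sr$. It follows that
\[
q(uu^*)=2rs,\qquad q(uLu^*)=r(r+2s),\qquad q(uRu^*)=s(2r+s).
\]
The first equation disposes of even lengths. Since $q(uR)=r+2s$ and $q(uL)=2r+s$, the other two show that $uXu^*$ is a knot word exactly when $u\overline X$ is, where $\overline X$ is the letter other than $X$. This gives the count $N_d$. By Lemma~\ref{L:three} with $k=0$, the indicator of this condition is $1-\lambda(u\overline X)=\lambda(u)+\lambda(uX)$.

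In a family of disjoint turns in $uXu^*$, the central letter is not paired with both of its neighbors. The family therefore splits along one of the cuts $u\,|\,Xu^*$ and $uX\,|\,u^*$, and so $m(uXu^*)=m(u)+m(uX)$. Thus
\[
P_d=N_d+\sum_{|uX|=d}\bigl(\lambda(u)+\lambda(uX)\bigr)\bigl(m(u)+m(uX)\bigr).
\]
The terms containing $m(uX)$ add up to $E_d'+E_d=2E_d$. The total coefficient of $m(u)$ is $2\lambda(u)+\lambda(uL)+\lambda(uR)=1+\lambda(u)$, so the remaining terms add up to $S_{d-1}+E_{d-1}$.
\end{proof}

Substituting \eqref{E:N} and Proposition~\ref{P:sums} gives
\begin{equation}\label{E:P}
27P_d=(6d+2)2^{d+1}-(-1)^d\bigl(22-18\delta_0(d)+36\delta_2(d)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:e1}]
Put $n=c-2$ and $\mu=\frac c3+\frac19=\frac{3n+7}9$. By Theorem~\ref{T:word} and the double count above,
\begin{equation}\label{E:count}
2|\K_c|=N_n+N_d,\qquad
\varepsilon_1(c)=\frac{(T_n-\mu N_n)+(P_d-\mu N_d)}{N_n+N_d},
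\end{equation}
where the terms indexed by $d$ are omitted when $c$ is even. Equations \eqref{E:N} and \eqref{E:T} give
\[
27(T_n-\mu N_n)=(-1)^n\bigl(6n+18\delta_2(n)\bigr).
\]
For even $c$, division by $27N_n=18(2^n-1)$ gives the first case.

For odd $c$ we have $n=2d-1$, $\mu=\frac{6d+4}9$, and $\delta_2(n)=\delta_0(d)$. Using also \eqref{E:P}, we get
\begin{align*}
27(T_n-\mu N_n)&=-\bigl(12d-6+18\delta_0(d)\bigr),\\
27(P_d-\mu N_d)&=-2^{d+2}+(-1)^d\bigl(12d-14+18\delta_0(d)-36\delta_2(d)\bigr),\\
27(N_n+N_d)&=18\bigl(2^n+2^d+1-(-1)^d\bigr).
\end{align*}
Taking $d$ even in \eqref{E:count} gives the second case. Taking $d$ odd, and using $\delta_0=1-\delta_1-\delta_2$ and $12d+8=6c+2$, gives the third.
\end{proof}

\begin{rem}\label{R:e1}
The first equation in \eqref{E:count} is the Ernst--Sumners count, and the totals \eqref{E:T} and \eqref{E:P} agree with those given by \cite[Propositions 4.9 and 4.14]{CKLSV}. For odd $c$, however, the expressions printed in \cite[Theorem 4.2]{CKLSV} are what one obtains after replacing $+2^d$ by $-2^d$ in $|\K_c|$. They give $\overline\Gamma(11)=1026/241$, which cannot be an average of $|\K_{11}|=182$ integers. The correct value is $(T_9+P_5)/364=(1290+78)/364=342/91$.
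\end{rem}

\section{From average unoriented genus to average crosscap number}\label{S:crosscap}

The difference $\varepsilon_2(c)=\overline\gamma(c)-\overline\Gamma(c)$ is the proportion of knots in $\K_c$ that satisfy the condition of Proposition~\ref{P:criterion}. We count the same tuples as \cite[Section 5]{CKLSV}, but by summing a geometric series. Define integers $h_c^+$ and $h_c^-$ by
\[
\sum_{c\geq0}h_c^\pm z^c=\frac{z^4}{1-z^2\mp(z^3+z^4)},
\]
and set $h_c^\pm=0$ when $c$ is not an integer.

\begin{theorem}\label{T:e2}
For $c\geq3$,
\[
\varepsilon_2(c)=\frac{h_c^+-h_c^-+2h^+_{(c+1)/2}}{2|\K_c|},
\]
where $|\K_c|$ is given by \eqref{E:N} and \eqref{E:count}. In particular, $\varepsilon_2(c)=O\bigl((3/4)^c\bigr)$.
\end{theorem}

\begin{proof}
Call a nonempty tuple $\mathbf e=(e_1,\dots,e_k)$ \emph{admissible} if every $e_i$ is even and $|e_i|\geq4$, and put $\crs(\mathbf e)=\crs([e_1,\dots,e_k]_-)$. By (F1)--(F4) and Proposition~\ref{P:criterion}, the knots to be counted correspond to the admissible tuples of even length with $\crs(\mathbf e)=c$, taken up to reversal.

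Write $x=[e_1,\dots,e_k]_-=1/(e_1-y)$. Then $|x|,|y|<1$, and $y$ has the sign of $e_2$ (or is $0$ if $k=1$). The function $\crs$ is invariant under negation and integer translation, so one step of the regular continued fraction of $|x|$ gives $\crs(x)=\lfloor|e_1-y|\rfloor+\crs(y)$. By induction we recover the known formula (see \cite{ST})
\begin{equation}\label{E:cr}
\crs(\mathbf e)=\sum_{i=1}^k|e_i|-\#\{i:e_ie_{i+1}>0\}.
\end{equation}

An admissible tuple is specified by the absolute values of its entries, its first sign, and whether each later sign repeats the previous one. So the sum of $z^{\crs(\mathbf e)}$ over the admissible tuples of length $k$ is
\[
G_k=2\left(\frac{z^4}{1-z^2}\right)^k\left(1+\frac1z\right)^{k-1}
=\frac{2z}{1+z}\left(\frac{z^3}{1-z}\right)^k,
\]
and
\[
\sum_{k\geq1}(\pm1)^{k-1}G_k=\frac{2z^4}{(1+z)(1-z\mp z^3)}=2\sum_{c\geq0}h_c^\pm z^c.
\]
Hence there are $2h_c^+$ admissible tuples with $\crs(\mathbf e)=c$, and $h_c^+-h_c^-$ of them have even length. An admissible palindrome of even length is an admissible tuple $\mathbf f$ followed by its reverse, and by \eqref{E:cr} it has $\crs=2\crs(\mathbf f)-1$. So $2h^+_{(c+1)/2}$ of the tuples of even length are palindromes. The number of classes under reversal is half the sum of the last two counts, which proves the formula.

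Finally, $h_c^+=h_{c-2}^++h_{c-3}^++h_{c-4}^+$ for $c\geq5$, and $(2/3)^2+(2/3)^3+(2/3)^4<1$. Thus $h_c^+\leq(3/2)^c$ by induction. We have counted at most $2h_c^+$ knots, while $|\K_c|\geq(2^{c-2}-1)/3$.
\end{proof}

Theorems~\ref{T:e1} and~\ref{T:e2} together prove Theorem~\ref{T:main}.

\begin{rem}\label{R:e2}
The polynomials $f_\pm(t)=t^4-t^2\mp(t+1)=(t+1)(t^3-t^2\mp1)$ have simple roots, so partial fractions give the closed form
\[
h_c^\pm=\sum_{f_\pm(t)=0}\frac{t^{c-1}}{f_\pm'(t)}\qquad\text{for integers }c\geq1.
\]
In \cite{CKLSV} the roots of $f_+$ and $f_-$ are called $x_i$ and $y_i$, and the coefficients used there are $u_i=2x_i^3/f_+'(x_i)$ and $v_i=-2y_i^3/f_-'(y_i)$. In that notation Theorem~\ref{T:e2} becomes \cite[Theorem 5.2]{CKLSV}, except that our palindromic term is twice the printed one. For $c=7$ the printed formula counts $3/2$ knots, whereas there are two, namely $7_4=K([4,4]_-)$ and its mirror image.
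\end{rem}

\end{document}
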